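\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\ul}{\mathfrak{u}}
\newcommand{\opH}{\operatorname{H}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}

\begin{document}

\title[Third cohomology for Borel subgroups via rank one]
{Third cohomology for Borel subgroups and their Frobenius kernels via rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple, simply connected algebraic group in characteristic $p>0$, let $B$ be a Borel subgroup with unipotent radical $U$, and let $\ul=\operatorname{Lie}U$. Bendel, Nakano and Pillen determined $\opH^3(B_r,\la)$ and $\opH^3(B,\la)$ for every character $\la$ and every Frobenius kernel $B_r$, excluding a few small primes. This paper gives a short proof of their theorem, for all the primes that they treat. One lemma on $SL_2$ supplies the required cohomology of $\ul$, and one induction then expresses the cohomology of $U_r$ in degrees at most three through a tensor product. The proof uses neither computer calculations nor the earlier results in degrees one and two.
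\end{abstract}

\maketitle

\section{Introduction}

\subsection{} The cohomology of a Borel subgroup $B$ with coefficients in a character $\la$ is tied, through induction to $G$, to the cohomology of line bundles on $G/B$ and to extensions between $G$-modules. In characteristic zero it is given by the theorems of Bott and Kostant \cite{Kos}. In characteristic $p$ the groups $\opH^m(B,\la)$, and their analogues for the higher Frobenius kernels $B_r$, are known for general $G$ only when $m$ is small.

Degrees one and two were settled in \cite{And}, \cite{Jan2}, \cite{BNP1,BNP2} and \cite{W}. Degree three is the subject of the paper \cite{BNP3} of Bendel, Nakano and Pillen, whose conditions on $p$ exclude no prime larger than $7$. The table shows what was known before \cite{BNP3}, and where each group is computed there and here.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ccccc}
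& Group & Before \cite{BNP3} & In \cite{BNP3} & Here\\ \hline
(1) & $\opH^3(\ul,k)$ & $p\geq h-1$ \cite{FP,PT,UGA} & 4.3.1 & \ref{C:kostant}\\
(2) & $\opH^3(B_1,\la)$ & $p>h$ \cite{AJ} & 5.2.1 & \ref{T:Br}\\
(3) & $\opH^3(B_r,\la)$ & $G=SL_2$ \cite{Ngo} & 5.3.3 & \ref{T:Br}\\
(4) & $\opH^3(B,\la)$ & $p>h$ \cite{AR} & 5.4.1 & \ref{T:B}\\ \hline
\end{tabular}
\end{center}

The main theorem of \cite{BNP3} is the computation of (2)--(4). To reach (1), that paper passes from $\ul$ to $U_1$, $B_1$ and $B$, and back again. This requires a case-by-case study of $3$-cocycles and a series of results on sums of roots, some of them checked with Magma. The full proof also uses the results in degrees one and two, and part of the proof of \cite[Prop. 4.3]{AR}. The survey \cite[\S 3.3]{Ben} describes the same route, and we know of no other for these primes.

Our aim is to prove (1)--(4) directly, with none of these inputs. Two observations make this possible. First, a sum of three positive roots has a small pairing with every simple coroot, whatever the rank. The $SL_2$-modules that arise in low degrees therefore behave as in characteristic zero, and this determines $\opH^m(\ul,k)$ for $m\leq 3$ as well as $\opH^1(\ul,\ul^*)$. Second, the weights of these groups have all their simple root coefficients less than $p$. They can thus serve as digits in base $p$, and a comparison of digits shows that the differentials in the relevant spectral sequences vanish.

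Several of the ideas have earlier sources. Reflecting in one simple root at a time is the method of Demazure's proof of Bott's theorem \cite{Dem}; compare also \cite{Ari}. Andersen \cite{And} applied minimal parabolic subgroups to $B$-cohomology, and they enter \cite{BNP3} in that form. Here they are applied to $\ul$ itself. The relation between first cohomology with coadjoint coefficients and invariant symmetric forms is well known (see \cite{NW}). Magnin \cite[Thm. 3.1]{Mag} determined these forms on $\ul$ over $\mathbb C$, one type at a time. The comparison of weights in spectral sequences is used throughout \cite{BNP2,BNP3}, and the count in type $A_n$ in Lemma~\ref{L:cong} is adapted from those papers.

Section 2 contains the calculations for $\ul$. In Section 3 they are carried to $U_1$, and then from $U_r$ to $U_{r+1}$. In Section 4 the main theorem (Theorems~\ref{T:Br} and \ref{T:B}) follows by taking invariants under the torus. The applications to $G_r$ and to finite Chevalley groups in \cite[\S 6]{BNP3} are not revisited.

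\subsection{\bf Notation:} Our general reference is \cite{Jan1}.
\begin{enumerate}
\item[(1)] $k$: an algebraically closed field of characteristic $p>0$.
\item[(2)] $G$, $T$: a simple, simply connected group over $k$, split over $\mathbb F_p$, and a split maximal torus, with character group $X(T)$.
\item[(3)] $\Phi\supset\Phi^+\supset\Pi=\{\al_1,\dots,\al_n\}$: the roots, positive roots and simple roots, numbered as in Bourbaki.
\item[(4)] $W$, $\ell$, $\rho$, $h$: the Weyl group, its length function, half the sum of the positive roots, and the Coxeter number. We write $w\cdot0=w\rho-\rho$.
\item[(5)] $B=TU$: the Borel subgroup of the negative roots. For $\ul=\operatorname{Lie}U$, the weights of $\ul^*$ are the positive roots.
\item[(6)] $B_r$, $U_r$, $T_r$: the $r$th Frobenius kernels.
\item[(7)] $M^{(r)}$, $M_\ga$: the $r$th Frobenius twist and the $\ga$-weight space of $M$. A weight also denotes the corresponding one-dimensional $B$-module.
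\item[(8)] $Q=\mathbb Z\Phi$ and $Q_+=\mathbb N\Phi^+$. The height of $\sum m_i\al_i$ is $\sum m_i$.
\item[(9)] $Q_r=\{\sum m_i\al_i: 0\leq m_i<p^r\}$. Every element of $Q_+$ is uniquely of the form $\mu+p^r\de$ with $\mu\in Q_r$ and $\de\in Q_+$.
\end{enumerate}
Cohomology groups and graded modules are zero in negative degrees.

\section{$\ul$-cohomology}

\subsection{\bf Rank one:} For $\al\in\Pi$, let $L_\al\supset T$ be the Levi subgroup with roots $\pm\al$. Let $f\in\ul$ be a root vector for $-\al$, and let $\ul_\al$ be the sum of the other root spaces of $\ul$. Then $\ul=kf\oplus\ul_\al$, and $\ul_\al$ is an ideal which contains $[\ul,\ul]$ and is stable under $L_\al$.

\begin{lem}\label{L:sl2}
Let $M$ be a finite-dimensional rational $L_\al$-module all of whose weights $\mu$ satisfy $\langle\mu,\al^\vee\rangle<p$. If $\langle\ga,\al^\vee\rangle>0$, then $f:M_\ga\to M_{\ga-\al}$ is injective. If this map is not surjective, then $f$ kills a non-zero vector of weight $s_\al(\ga-\al)$.
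\end{lem}

\begin{proof}
Let $\mu$ be the highest weight of a composition factor, and put $t=\langle\mu,\al^\vee\rangle$. Since $0\leq t\leq p-1$, this factor is both a Weyl module and an induced module \cite[II.5.6]{Jan1}. There are no non-split extensions between such modules \cite[II.4.13]{Jan1}, so we may assume that $M$ is simple. It then has a basis $v,fv,\dots,f^tv$, with $v$ of weight $\mu$. The cokernel of $f$ has the single weight $\mu$. The kernel has the single weight $s_\al\mu$, whose pairing with $\al^\vee$ is $-t\leq0$. Both claims follow.
\end{proof}

For every non-zero $\ga\in Q_+$ there is some $\al\in\Pi$ with $\langle\ga,\al^\vee\rangle>0$, because $\langle\ga,\ga\rangle>0$.

\subsection{\bf Trivial coefficients:} Let $c_m$ be the largest value of $\langle\be_1+\dots+\be_j,\al^\vee\rangle$, where $\al\in\Pi$, $0\leq j\leq m$, and the $\be_i$ are distinct elements of $\Phi^+\setminus\{\al\}$.

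\begin{thm}\label{T:kostant}
If $c_m<p$, then as a $T$-module
$$
\opH^m(\ul,k)\cong\bigoplus_{w\in W,\ \ell(w)=m}-w\cdot0 .
$$
\end{thm}

\begin{proof}
The cohomology is computed by the complex $\Lambda^\bullet(\ul^*)$, whose character is $e^\rho\prod_{\be\in\Phi^+}(e^{\be/2}+e^{-\be/2})$. The product is $W$-invariant, so $-w\cdot0=\rho-w\rho$ has the same multiplicity as $0$, namely one. This weight is the sum of the $\ell(w)$ roots in $\Phi^+\cap w(-\Phi^+)$. It therefore occurs exactly once in $\opH^\bullet(\ul,k)$, in degree $\ell(w)$.

It remains to show that $\rho-\ga\in W\rho$ for each weight $\ga$ of $\opH^m(\ul,k)$. We use induction on $m$, the case $m=0$ being clear. For $m>0$, choose $\al\in\Pi$ with $\langle\ga,\al^\vee\rangle>0$, and put $M^j=\opH^j(\ul_\al,k)$. This is an $L_\al$-subquotient of $\Lambda^j(\ul_\al^*)$, so Lemma~\ref{L:sl2} applies to it for $j\leq m$. Restriction of cochains gives an exact sequence of complexes
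$$
0\to\al\otimes\Lambda^{\bullet-1}(\ul_\al^*)\to\Lambda^\bullet(\ul^*)\to\Lambda^\bullet(\ul_\al^*)\to0,
$$
whose connecting map is, up to sign, the action of $f$ (cf.~\cite{Dix}). Thus we have an exact sequence
\begin{equation}\label{E:dix}
M^{m-1}_\ga\xrightarrow{\,f\,}M^{m-1}_{\ga-\al}\longrightarrow\opH^m(\ul,k)_\ga\longrightarrow M^m_\ga\xrightarrow{\,f\,}M^m_{\ga-\al}.
\end{equation}
The last map is injective and the middle term is non-zero, so the first map is not surjective. Hence $f$ kills a non-zero vector in $M^{m-1}$ of weight $\ga'=s_\al(\ga-\al)$. The sequence (\ref{E:dix}) for $m-1$ and $\ga'$ shows that $\opH^{m-1}(\ul,k)_{\ga'}\neq0$. By induction, $\rho-\ga=s_\al(\rho-\ga')\in W\rho$.
\end{proof}

\begin{cor}\label{C:kostant}
Let $p\geq3$ in types $A_1,A_2,A_3,B_2$, let $p\geq7$ in types $B_n$ $(n\geq4)$ and $F_4$, and let $p\geq5$ in all other types. Then the formula of Theorem~\ref{T:kostant} holds for $m\leq3$.
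\end{cor}

\begin{proof}
We check that $c_3<p$. For a root $\be\neq\al$, the integer $\langle\be,\al^\vee\rangle$ is at most $1$ in the simply laced types, and at most $2$ in types $B_n$, $C_n$, $F_4$. So $c_3\leq3$ and $c_3\leq6$ respectively. In type $C_n$ the value $2$ occurs only for $\al=\epsilon_i-\epsilon_{i+1}$ and $\be=2\epsilon_i$, so $c_3\leq4$.

The remaining cases have $p\geq h-1$, and it suffices to show that $c_m\leq h-2$. The weight $\al+\be_1+\dots+\be_j-\rho$ has the form $\frac12\sum_{\be\in\Phi^+}\pm\be$. If $\al'$ is the dominant $W$-conjugate of $\al$, then
\[
1+\langle\be_1+\dots+\be_j,\al^\vee\rangle\leq\tfrac12\sum_{\be\in\Phi^+}|\langle\be,\al^\vee\rangle|=\langle\rho,(\al')^\vee\rangle\leq h-1.\qedhere
\]
\end{proof}

\subsection{\bf Coadjoint coefficients:} The following hypothesis is in force for the rest of the paper. Type $B_2$ is counted as $C_2$.

\begin{assump}\label{A:p}
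The characteristic satisfies
\begin{itemize}
\item[(a)] $p\geq5$ in types $A_n$, $C_n$, $D_n$, $E_n$;
\item[(b)] $p\geq7$ in types $B_n$ $(n\geq3)$, $F_4$, $G_2$.
\end{itemize}
\end{assump}

This is \cite[Assumption 4.1.1]{BNP3}, except that the pairs $(\Phi,p)=(A_4,5)$ and $(A_6,7)$ are allowed. Corollary~\ref{C:kostant} applies. Also $2c_1<p$, since $c_1=3$ in type $G_2$ and $c_1\leq2$ otherwise. Put
$$
V=\opH^1(\ul,k)=(\ul/[\ul,\ul])^*\cong\bigoplus_{\al\in\Pi}\al .
$$
All weights of $V$ have the same height, so $U$ acts trivially on $V$.

\begin{prop}\label{P:coad}
As $T$-modules, $\opH^0(\ul,\ul^*)\cong V$ and
$$
\opH^1(\ul,\ul^*)\cong\opH^2(\ul,k)\oplus S^2(V).
$$
\end{prop}

\begin{proof}
A linear form on $\ul$ is invariant exactly when it vanishes on $[\ul,\ul]$, which is the first claim.

View a $1$-cochain $\psi:\ul\to\ul^*$ as the bilinear form $\psi(x,y)=\psi(x)(y)$. The cocycle condition reads
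\begin{equation}\label{E:cocycle}
\psi([x,y],z)+\psi(y,[x,z])=\psi(x,[y,z]),
\end{equation}
and the coboundaries are the forms $\phi([x,y])$ with $\phi\in\ul^*$. For alternating $\psi$, (\ref{E:cocycle}) is the $2$-cocycle condition for trivial coefficients. So the alternating cocycles modulo the coboundaries give $\opH^2(\ul,k)$. Identify $S^2(V)$ with the symmetric forms on $\ul/[\ul,\ul]$. These are cocycles, as every term of (\ref{E:cocycle}) vanishes on them. Since $p$ is odd, it now suffices to show that $b(y,z)=\psi(y,z)+\psi(z,y)$ lies in $S^2(V)$ for every cocycle $\psi$.

We may assume that $\psi$ is a weight vector. Its weight $\ga$ is a sum of two positive roots, so we can choose $\al\in\Pi$ with $\langle\ga,\al^\vee\rangle>0$. Adding (\ref{E:cocycle}) to the same identity with $y$ and $z$ exchanged gives
\begin{equation}\label{E:inv}
b([x,y],z)+b(y,[x,z])=0.
\end{equation}
In particular, the restriction of $b$ to $\ul_\al\times\ul_\al$ is an element of $(\ul_\al^*\otimes\ul_\al^*)_\ga$ killed by $f$. It is zero by Lemma~\ref{L:sl2}, because $2c_1<p$. Now (\ref{E:inv}) gives $b(y,[x,z])=0$ for all $x,y\in\ul$ and $z\in\ul_\al$. As $\ul_\al$ has codimension one, $[\ul,\ul_\al]=[\ul,\ul]$, and so $b\in S^2(V)$.
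\end{proof}

\subsection{\bf Size of the weights:} The weights of $\opH^m(\ul,k)$ for $m\leq3$, and of $\opH^m(\ul,\ul^*)$ for $m\leq1$, all lie in the set
$$
\Delta=\{-w\cdot0:\ell(w)\leq3\}\cup\{\al+\be:\al,\be\in\Pi\}.
$$

\begin{lem}\label{L:digits}
\begin{itemize}
\item[(a)] Each element of $\Delta$ lies in $Q_1$ and involves at most three simple roots.
\item[(b)] No weight of $V$, $S^2(V)$ or $\opH^2(\ul,k)$ is a sum of three or more distinct positive roots.
\end{itemize}
\end{lem}

\begin{proof}
For distinct $\al,\be,\ga\in\Pi$, put $a=-\langle\be,\al^\vee\rangle$, $a'=-\langle\al,\be^\vee\rangle$, $b=-\langle\ga,\be^\vee\rangle$ and $b'=-\langle\ga,\al^\vee\rangle$. The rule $-(s_\al w)\cdot0=\al+s_\al(-w\cdot0)$ gives $-s_\al\cdot0=\al$ and
\begin{align*}
-s_\al s_\be\cdot0&=(1+a)\al+\be,\\
-s_\al s_\be s_\al\cdot0&=(a+aa')\al+(1+a')\be,\\
-s_\al s_\be s_\ga\cdot0&=(1+a+ab+b')\al+(1+b)\be+\ga.
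\end{align*}
In the first two lines the coefficients are at most $4$, or at most $6$ in type $G_2$. In the third line the rank is at least three, so $a,b,b'\leq2$. One of these three numbers is $0$ and at most one is $2$, since the Dynkin diagram has no cycle and at most one double bond. The coefficients are then at most $4$, unless $(a,b,b')=(2,1,0)$. In that case the largest is $5$, and $\al,\be,\ga$ form a subdiagram of type $B_3$, so $p\geq7$. This proves (a).

The weights in (b) have the form $t\al+\be$ with $t\geq0$ and $\al,\be\in\Pi$. When such a weight is written as a sum of positive roots, at most one summand differs from $\al$.
\end{proof}

\section{From $\ul$-cohomology to $U_r$-cohomology}

\subsection{\bf The first kernel:} For $p$ odd and a rational $B$-module $M$, there is a first quadrant spectral sequence of $B$-modules
\begin{equation}\label{E:FP}
E_2^{2i,j}=S^i(\ul^*)^{(1)}\otimes\opH^j(\ul,M)\Rightarrow\opH^{2i+j}(U_1,M)
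\end{equation}
whose odd columns are zero (\cite{FP}, \cite{AJ}; see \cite[I.9.20]{Jan1}).

\begin{prop}\label{P:U1}
\begin{itemize}
\item[(a)] Let $M=k$ or $M=\ul^*$, and let $m\geq0$. The weights of $\opH^m(U_1,M)$ lie in $Q_+$, and $\opH^m(U_1,M)_\de\cong\opH^m(\ul,M)_\de$ for $\de\in Q_1$.
\item[(b)] For $m\leq1$, $\opH^m(U_1,\ul^*)\cong\opH^m(\ul,\ul^*)$.
\item[(c)] For $m\leq3$ there is an exact sequence of $B$-modules
$$
0\to\opH^{m-2}(\ul,k)\otimes(\ul^*)^{(1)}\to\opH^m(U_1,k)\to\opH^m(\ul,k)\to0.
$$
\end{itemize}
\end{prop}

\begin{proof}
All weights in (\ref{E:FP}) lie in $Q_+$, and those with $i>0$ lie outside $Q_1$. This gives (a). In the degrees considered in (b) and (c), the weights of column zero lie in $\Delta\subset Q_1$, so the differentials leaving that column vanish. The only other differential to consider is $d_2:E_2^{2,1}\to E_2^{4,0}$ for $M=k$. It is zero because the weights of its source lie in $\Pi+pQ$ and those of its target lie in $pQ$.
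\end{proof}

\subsection{\bf The higher kernels:} Define graded $T$-modules $K$ and $N$, in degrees $0\leq m\leq3$, by
$$
K^m=\opH^m(\ul,k),\qquad N^m=\opH^m(\ul,k)\oplus\opH^{m-2}(\ul,\ul^*).
$$
Corollary~\ref{C:kostant} describes $K$, and Proposition~\ref{P:coad} gives
\begin{equation}\label{E:N}
N^0=k,\quad N^1=V,\quad N^2=K^2\oplus V,\quad N^3=K^3\oplus K^2\oplus S^2(V).
\end{equation}
For $r\geq1$, form the graded module
$$
P_r=K\otimes N^{(1)}\otimes\dots\otimes N^{(r-1)},
$$
and let $U$ act trivially on it. A weight of $P_r$ has the form
\begin{equation}\label{E:digits}
\de_0+p\de_1+\dots+p^{r-1}\de_{r-1},\qquad\de_l\in\Delta.
\end{equation}
Since $\Delta\subset Q_1$, this weight lies in $Q_r$ and determines the $\de_l$, which we call its \emph{digits}. The digit $\de_l$ is non-zero exactly when the corresponding tensor factor is taken in positive degree.

\begin{thm}\label{T:Ur}
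For $r\geq1$ and $m\leq3$ there is an isomorphism of $B$-modules
$$
\opH^m(U_r,k)\cong P_r^m\oplus\bigl(P_r^{m-2}\otimes(\ul^*)^{(r)}\bigr).
$$
\end{thm}

\begin{proof}
{\it Step 1: Reduction to a filtration.} We claim that it is enough to find a $B$-filtration of $\opH^m(U_r,k)$ with one factor $\mu$ for each weight $\mu$ of $P_r^m$ and one factor $\mu\otimes(\ul^*)^{(r)}$ for each weight $\mu$ of $P_r^{m-2}$, counted with multiplicity.

Indeed, $U$ acts on $\opH^m(U_r,k)$ through $U/U_r$, and so changes weights only by elements of $p^rQ$. Sorting the weights modulo $p^rQ$ therefore splits this module into $B$-summands indexed by $\mu\in Q_r$. The module $P_r^0$ is $k$, and $P_r^1$ has the weights $p^l\al$ ($0\leq l<r$, $\al\in\Pi$), each once. Now $0$ is not a weight of $P_r^2$. Nor is $p^l\al$ a weight of $P_r^3$: it has just one non-zero digit, of height one, while the weights of $K^3$ and $N^3$ have height at least two. Hence each non-zero summand either is a single factor $\mu\otimes(\ul^*)^{(r)}$ or has a single weight. In the second case $U$ acts trivially on it. This proves the claim.

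For $r=1$, Proposition~\ref{P:U1}(c) provides the filtration. Assume now that the theorem holds for some $r$.

\medskip\noindent
{\it Step 2: The differentials.} Consider the Lyndon--Hochschild--Serre spectral sequence \cite[I.6.6]{Jan1}
$$
E_2^{i,j}=\opH^i(U_{r+1}/U_r,\opH^j(U_r,k))\Rightarrow\opH^{i+j}(U_{r+1},k).
$$
It is $B$-equivariant because $U_r$ and $U_{r+1}$ are normal in $B$. The $r$th Frobenius map identifies $U_{r+1}/U_r$ with $U_1$. For $j\leq3$ the induction hypothesis thus gives
\begin{equation}\label{E:E2}
E_2^{i,j}\cong\bigl(P_r^j\otimes\opH^i(U_1,k)^{(r)}\bigr)\oplus\bigl(P_r^{j-2}\otimes\opH^i(U_1,\ul^*)^{(r)}\bigr).
\end{equation}

Suppose that a differential $d_s:E_s^{i,j}\to E_s^{i+s,j-s+1}$, with $s\geq2$ and $i+j\leq3$, is non-zero. Then $j\geq1$, and the source and target share a weight. Write it as $\mu+p^r\de$ with $\mu\in Q_r$ and $\de\in Q_+$. This expression is unique. So, in both the source and the target, $\mu$ is a weight of the $P_r$-factor in (\ref{E:E2}) and $\de$ is a weight of the accompanying $U_1$-cohomology group. There are three possibilities.
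\begin{itemize}
\item[(i)] $j=1$. In the source $\mu$ is a weight of $P_r^1$, so $\mu\neq0$. The target lies in row zero, so $\mu=0$.
\item[(ii)] $i=0$. In the source $\de$ is a weight of $k$ or $V$, so it has height at most one. In the target, by Proposition~\ref{P:U1}(a), $\de$ is a weight of $\opH^s(\ul,k)$ or $\opH^s(\ul,\ul^*)$, so it has height at least $s\geq2$.
\item[(iii)] $(i,j)=(1,2)$. In the source, by Propositions~\ref{P:U1} and \ref{P:coad}, $\de$ is a weight of $V$, $S^2(V)$ or $\opH^2(\ul,k)$. In particular $\de\in Q_1$. The target is $E_2^{3,1}$ or $E_3^{4,0}$, so by Proposition~\ref{P:U1}(a), $\de$ is a weight of $\opH^3(\ul,k)$ or $\opH^4(\ul,k)$. It is then a sum of three or four distinct positive roots, contrary to Lemma~\ref{L:digits}(b).
\end{itemize}
Each case is contradictory, so $E_\infty^{i,j}=E_2^{i,j}$ for $i+j\leq3$.

\medskip\noindent
{\it Step 3: The factors.} Insert Proposition~\ref{P:U1}(b),(c) into (\ref{E:E2}), and sum over $i+j=m$. By the definition of $N$, the terms $P_r^j\otimes(K^i)^{(r)}$ and $P_r^{j-2}\otimes\opH^i(\ul,\ul^*)^{(r)}$ together have the character of $(P_r\otimes N^{(r)})^m=P_{r+1}^m$. Their $B$-composition series give the one-dimensional factors required in Step 1. The remaining terms are
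$$
\bigoplus_{i+j=m}P_r^j\otimes(K^{i-2})^{(r)}\otimes(\ul^*)^{(r+1)}=P_{r+1}^{m-2}\otimes(\ul^*)^{(r+1)},
$$
since $K$ and $N$ agree in degrees $0$ and $1$. By Step 1, the theorem holds for $r+1$.
\end{proof}

\section{$B_r$-cohomology}

\subsection{} We first list the weights of $P_r^3$. In the following table $\al,\be,\ga\in\Pi$ need not be distinct, $w\in W$, and $l,m,t$ are non-negative integers.

\begin{equation}\label{E:table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|l|c|}
\hline
\mu&\text{Conditions}&e(\mu)\\ \hline
-p^l(w\cdot0)&\ell(w)=3&1\\
-p^l(w\cdot0)+p^m\al&\ell(w)=2,\ l\neq m&1\\
p^l\al+p^m\be+p^t\ga&l<m<t&1\\
\al+p^m\be&m\geq1&1\\
p^l\al+p^m\be&1\leq l<m&2\\
p^l(\al+\be)&l\geq1,\ \al\neq\be,\ \al+\be\notin\Phi^+&2\\
p^l(\al+\be)&l\geq1,\text{ and }\al=\be\text{ or }\al+\be\in\Phi^+&1\\
-p^l(s_\al s_\be\cdot0)&l\geq1,\ \al+\be\in\Phi^+&1\\ \hline
\end{array}
\end{equation}

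\begin{lem}\label{L:table}
The weights of $P_r^3$ are the $\mu$ in (\ref{E:table}) whose exponents $l,m,t$ are less than $r$. The multiplicity of $\mu$ is $e(\mu)$.
\end{lem}

\begin{proof}
By (\ref{E:N}), with all exponents between $0$ and $r-1$,
\begin{align*}
P_r^3\cong{}&\bigoplus_l(K^3)^{(l)}\ \oplus\ \bigoplus_{l\neq m}(K^2)^{(l)}\otimes V^{(m)}\ \oplus\bigoplus_{l<m<t}V^{(l)}\otimes V^{(m)}\otimes V^{(t)}\\
&\oplus\bigoplus_{m\geq1,\ l\neq m}V^{(l)}\otimes V^{(m)}\ \oplus\ \bigoplus_{l\geq1}\bigl(K^2\oplus S^2(V)\bigr)^{(l)}.
\end{align*}
Each of $V$, $K^2$, $K^3$, $S^2(V)$ is multiplicity free. The weights $-w\cdot0$ are distinct, and those of height two are the $\al+\be$ with $\al,\be$ orthogonal simple roots. These occur in both $K^2$ and $S^2(V)$, and the four modules share no other weights. Comparing digits, we find just two sources of repetition in $P_r^3$. One is this overlap in the last sum. The other is the pair $V^{(l)}\otimes V^{(m)}$, $V^{(m)}\otimes V^{(l)}$ in the fourth sum when $l,m\geq1$. They account for the two rows with $e(\mu)=2$.
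\end{proof}

\subsection{} Taking $T_r$-invariants selects a class of weights modulo $p^rX(T)$, whereas so far we have worked modulo $p^rQ$. This is the only point at which two cases in type $A_n$ must be excluded.

\begin{lem}\label{L:cong}
Suppose that $(\Phi,p)\neq(A_4,5),(A_6,7)$. If two weights of the form (\ref{E:digits}) are congruent modulo $p^rX(T)$, then they are equal.
\end{lem}

\begin{proof}
It suffices to treat $r=1$, since one can then cancel the lowest digits, divide by $p$, and repeat. So let $\de,\de'\in\Delta$ with $\de-\de'=\sum m_i\al_i\in pX(T)$. By Lemma~\ref{L:digits}(a), $|m_i|<p$ for all $i$, and at most six of the $m_i$ are non-zero.

If $p$ does not divide $[X(T):Q]$, then $pX(T)\cap Q=pQ$, and every $m_i$ is zero. Otherwise, as $p\geq5$, the type is $A_n$ with $p\mid n+1$. Put $m_0=0$. Pairing with $\al_i^\vee$ gives $m_{i+1}\equiv2m_i-m_{i-1}\pmod p$ for $1\leq i<n$, and hence $m_i\equiv im_1\pmod p$. If $m_1\neq0$, then $(n+1)(p-1)/p$ of the $m_i$ are non-zero. This number exceeds six unless $n+1=p\in\{5,7\}$. So $m_1=0$, and again every $m_i$ is zero.
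\end{proof}

We can now prove the main theorem.

\begin{thm}[Bendel--Nakano--Pillen]\label{T:Br}
Let $p$ satisfy Assumption~\ref{A:p}, with $(\Phi,p)\neq(A_4,5),(A_6,7)$. Let $r\geq1$ and $\la\in X(T)$. Then as $B/B_r$-modules
$$
\opH^3(B_r,\la)\cong
\begin{cases}
(\ul^*\otimes\nu)^{(r)}&\text{if }\la=p^r\nu-p^l\al,\ \nu\in X(T),\ \al\in\Pi,\ 0\leq l<r,\\[2pt]
(\nu^{(r)})^{\oplus e(\mu)}&\text{if }\la=p^r\nu-\mu,\ \nu\in X(T),\text{ and }\mu\text{ occurs}\\
&\quad\text{in (\ref{E:table}) with all exponents less than }r,\\[2pt]
0&\text{otherwise}.
\end{cases}
$$
\end{thm}

\begin{proof}
Since $B_r/U_r\cong T_r$ is diagonalizable, $\opH^3(B_r,\la)\cong(\opH^3(U_r,k)\otimes\la)^{T_r}$ \cite[I.6.9]{Jan1}. Theorem~\ref{T:Ur} turns this into
$$
\opH^3(B_r,\la)\cong(P_r^3\otimes\la)^{T_r}\oplus\bigl((P_r^1\otimes\la)^{T_r}\otimes(\ul^*)^{(r)}\bigr).
$$
A weight $\mu$ of $P_r^3$ or $P_r^1$ contributes exactly when $\mu+\la=p^r\nu$ for some $\nu\in X(T)$. By Lemma~\ref{L:cong}, at most one $\mu$ does so. As seen in Step 1 of the proof of Theorem~\ref{T:Ur}, the weights of $P_r^1$ are the $p^l\al$, each with multiplicity one, and none occurs in $P_r^3$. These give the first case. The weights of $P_r^3$ give the second case, by Lemma~\ref{L:table}.
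\end{proof}

\begin{rem}
For $r\geq2$ this is the list in \cite[Thm. 5.3.3]{BNP3}; the second and seventh rows of (\ref{E:table}) each combine two of the cases there. For $r=1$ only the first row occurs, and for restricted $\la$ one obtains \cite[Thm. 5.2.1]{BNP3}.
\end{rem}

\subsection{\bf $B$-cohomology:} The next result is \cite[Thm. 5.4.1]{BNP3}, first proved for $p>h$ by Andersen and Rian \cite[Thm. 5.2]{AR}. The proof does not use Lemma~\ref{L:cong}, so it also covers the cases $(A_4,5)$ and $(A_6,7)$, which those statements exclude.

\begin{thm}\label{T:B}
Let $p$ satisfy Assumption~\ref{A:p} and let $\la\in X(T)$. Then
$$
\dim\opH^3(B,\la)=
\begin{cases}
e(\mu)&\text{if }\la=-\mu\text{ with }\mu\text{ in (\ref{E:table})},\\
0&\text{otherwise}.
\end{cases}
$$
\end{thm}

\begin{proof}
Put $\mu=-\la$. Then $\opH^3(B,\la)\cong(\opH^3(U,k)\otimes\la)^T\cong\opH^3(U,k)_\mu$ as vector spaces. The algebra $k[U]$ is a polynomial ring on generators whose weights are the positive roots, and $k[U_r]$ is its quotient by the $p^r$th powers of these generators. If $\mu\notin Q_+$, then $\mu$ is not a weight of the Hochschild complex $k[U]^{\otimes\bullet}$, and both sides of the formula are zero. If $\mu\in Q_+$, then $\mu\in Q_r$ for all large $r$. For such $r$ the complexes $k[U]^{\otimes\bullet}$ and $k[U_r]^{\otimes\bullet}$ coincide in weight $\mu$. Since $P_r^1\otimes(\ul^*)^{(r)}$ has no weight in $Q_r$, Theorem~\ref{T:Ur} gives
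$$
\opH^3(U,k)_\mu\cong\opH^3(U_r,k)_\mu\cong(P_r^3)_\mu .
$$
The result follows from Lemma~\ref{L:table}.
\end{proof}

\begin{thebibliography}{BNP3}

\bibitem[And]{And} H.~H. Andersen, Extensions of modules for algebraic groups, \emph{Amer. J. Math.} \textbf{106} (1984), 489--504.

\bibitem[AJ]{AJ} H.~H. Andersen, J.~C. Jantzen, Cohomology of induced representations for algebraic groups, \emph{Math. Ann.} \textbf{269} (1984), 487--525.

\bibitem[AR]{AR} H.~H. Andersen, T. Rian, $B$-cohomology, \emph{J. Pure Appl. Algebra} \textbf{209} (2007), 537--549.

\bibitem[Ari]{Ari} F. Aribaud, Une nouvelle d\'emonstration d'un th\'eor\`eme de R. Bott et B. Kostant, \emph{Bull. Soc. Math. France} \textbf{95} (1967), 205--242.

\bibitem[Ben]{Ben} C.~P. Bendel, Cohomology of algebraic groups, Lie algebras, and finite groups of Lie type, arXiv:2209.01140.

\bibitem[BNP1]{BNP1} C.~P. Bendel, D.~K. Nakano, C. Pillen, Extensions for Frobenius kernels, \emph{J. Algebra} \textbf{272} (2004), 476--511.

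\bibitem[BNP2]{BNP2} C.~P. Bendel, D.~K. Nakano, C. Pillen, Second cohomology groups for Frobenius kernels and related structures, \emph{Adv. Math.} \textbf{209} (2007), 162--197.

\bibitem[BNP3]{BNP3} C.~P. Bendel, D.~K. Nakano, C. Pillen, Third cohomology for Frobenius kernels and related structures, \emph{Proc. Sympos. Pure Math.} \textbf{92}, Amer. Math. Soc., 2016. Numbering follows arXiv:1410.2322.

\bibitem[Dem]{Dem} M. Demazure, A very simple proof of Bott's theorem, \emph{Invent. Math.} \textbf{33} (1976), 271--272.

\bibitem[Dix]{Dix} J. Dixmier, Cohomologie des alg\`ebres de Lie nilpotentes, \emph{Acta Sci. Math. (Szeged)} \textbf{16} (1955), 246--250.

\bibitem[FP]{FP} E.~M. Friedlander, B.~J. Parshall, Cohomology of infinitesimal and discrete groups, \emph{Math. Ann.} \textbf{273} (1986), 353--374.

\bibitem[Jan1]{Jan1} J.~C. Jantzen, \emph{Representations of Algebraic Groups}, second edition, Math. Surveys Monogr. \textbf{107}, Amer. Math. Soc., 2003.

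\bibitem[Jan2]{Jan2} J.~C. Jantzen, First cohomology groups for classical Lie algebras, \emph{Progr. Math.} \textbf{95}, Birkh\"auser, 1991, 289--315.

\bibitem[Kos]{Kos} B. Kostant, Lie algebra cohomology and the generalized Borel--Weil theorem, \emph{Ann. of Math.} \textbf{74} (1961), 329--387.

\bibitem[Mag]{Mag} L. Magnin, On $\mathcal I$-null Lie algebras, arXiv:1010.4660.

\bibitem[NW]{NW} K.-H. Neeb, F. Wagemann, The second cohomology of current algebras of general Lie algebras, \emph{Canad. J. Math.} \textbf{60} (2008), 892--922.

\bibitem[Ngo]{Ngo} N.~V. Ngo, Cohomology for Frobenius kernels of $SL_2$, arXiv:1209.1662.

\bibitem[PT]{PT} P. Polo, J. Tilouine, Bernstein--Gelfand--Gelfand complexes and cohomology of nilpotent groups over $\mathbb Z_{(p)}$ for representations with $p$-small weights, \emph{Ast\'erisque} \textbf{280} (2002), 97--135.

\bibitem[UGA]{UGA} University of Georgia VIGRE Algebra Group, On Kostant's theorem for Lie algebra cohomology, \emph{Contemp. Math.} \textbf{478} (2009), 39--60.

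\bibitem[W]{W} C.~B. Wright, Second cohomology groups for algebraic groups and their Frobenius kernels, \emph{J. Algebra} \textbf{330} (2011), 60--75.

\end{thebibliography}

\end{document}
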